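\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{How Accurate Is ``Quantum Interference with Slits''?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rothman and Boughn argued that Marcella's Fourier-transform treatment of slit diffraction is the lowest-order approximation of classical optics. We find its error by comparing it with the exact solution of the Schr\"odinger equation for a thin impenetrable screen. For any finite set of slits, and any hole with a piecewise smooth rim, we prove a formula for the momentum distribution whose remainder, integrated over all angles, is of higher than first order in the wavelength. It follows that the largest error in Marcella's probabilities is asymptotically at least $(\text{perimeter})/(\pi k\times\text{area})$. Centrally symmetric apertures attain this value, which is $\lambda/(\pi^2a)$ for a slit of width $a$. For an unequal double slit the error is larger by a factor of order $\log k$, and no obliquity factor removes it. The mean square transverse momentum, infinite in Marcella's treatment, is asymptotically $\hbar p\,(\text{perimeter})/(2\times\text{area})$.

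\vspace*{5mm}\noindent PACS: 03.65.--w, 03.65.Nk, 42.25.Fx\\
Keywords: Quantum mechanics, two-slit experiment, diffraction, scattering theory
\end{abstract}

In a 2011 paper Rothman and Boughn \cite{RB} examined Marcella's proposal \cite{Mar} that a slit pattern be computed as the momentum distribution of a wave function that is constant in the slit and zero outside. They concluded that this is an approximate solution of the Helmholtz equation, on the same footing as the Huygens, Kirchhoff, Dirichlet and Neumann approximations. They did not estimate its error. Later authors have treated the slit as a position measurement \cite{JM,Fab}, or have replaced the constant by the ground state of a square well in order to make the momentum spread finite \cite{Ye}. These are alternative models of the aperture, and they leave open how far Marcella's answer lies from a true solution of the Schr\"odinger equation. We now settle that question to leading order in the wavelength, for apertures of general shape.\\

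We first fix notation. The screen occupies the plane $x=0$, and the aperture $A$ is a nonempty bounded open set in the transverse variable $y\in\mathbb R^d$. Here $d=1$ for slits and $d=2$ for holes. Particles arrive normally with momentum $p=\hbar k$ and leave with transverse momentum $p_\perp=\hbar\xi$. Put $s=|\xi|/k$, so that $s=\sin\theta$ for deflection through an angle $\theta$. Let $\chi$ be the indicator function of $A$, let $|A|$ be its length or area, and let $\hat w(\xi)=(2\pi)^{-d/2}\int e^{-i\xi\cdot y}w\,dy$. Marcella's distribution is
\begin{equation}
P_0(\xi)=|\hat\chi(\xi)|^2/|A|.
\end{equation}

For the exact problem we take the free Hamiltonian with $\psi=0$ on the screen. Set
\[
Z=\sqrt{1-s^2}\quad(s\le1),\qquad Z=i\sqrt{s^2-1}\quad(s>1),
\]
and use the same letter for the operator that multiplies Fourier transforms by $Z$. If $u(y)=\psi(0,y)$, the outgoing wave in $x>0$ has transform $\hat u\,e^{ikZx}$. The wave in $x<0$ is its mirror image plus $e^{ikx}-e^{-ikx}$. Continuity of $\partial\psi/\partial x$ through the aperture gives
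\begin{equation}
Zu=1\ \text{ in }A,\qquad u\in V, \label{exact}
\end{equation}
where $V$, the closure of $C_c^\infty(A)$ in $H^{1/2}(\mathbb R^d)$, expresses the boundary condition and finite local energy. The form $\int Z\hat u\overline{\hat w}\,d\xi$ is bounded and coercive on $V$ for every such $A$ and every $k>0$, so Eq.~(\ref{exact}) has exactly one solution \cite{HD,CH}. The transmitted flux per unit $\xi$ and per unit incident flux density, and the resulting probability density, are
\begin{equation}
I=(\re Z)\,|\hat u|^2,\qquad P=I\Big/\int I\,d\xi .
\end{equation}
We measure Marcella's error by $D=\frac12\int|P-P_0|\,d\xi$, the largest error in the probability assigned to any set of momenta.

The classical approximations listed in \cite{RB} replace $I$ by $f(\theta)^2|\hat\chi|^2/\cos\theta$, with an obliquity factor $f$. Corrections to them have a long history. Braunbek \cite{Br} and Keller \cite{Ke} attached Sommerfeld's half-plane solution \cite{So} to each point of the rim, a procedure that is formal for a general aperture. For the single slit and the circle there are detailed short-wave expansions \cite{KR,Wo,Jo}. For several slits in a Neumann screen, Hewett, Langdon and Chandler-Wilde \cite{HLC} proved a decomposition into a geometrical term and edge waves, with bounds on the latter. For general shapes the closest rigorous results we know are the stability estimates of Chandler-Wilde and Hewett \cite{CH}. Their constants deteriorate as a power of $k$ for Eq.~(\ref{exact}), and they do not identify a correction term.

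Equation (\ref{main}) below is of the edge-wave type, and for one slit it reduces to Keller's expression. What is new, to our knowledge, is its proof for general apertures over all angles, including forward and grazing ones, together with the bound 1) and the sharp error law 3).\\

Let $\delta(y)$ be the distance from $y$ to the rim $\partial A$, and let $S_\tau=\{y:\delta(y)<\tau\}$. Call $A$ \emph{regular} if it is a finite union of intervals with disjoint closures, or a plane Lipschitz set whose rim is a finite union of closed $C^2$ arcs. We call the ends of the arcs corners. Polygons and apertures with several components are allowed. For regular $A$, let $\sigma$ be arc length on the rim and $\ell$ its total mass. For $N$ slits, $\sigma$ is a unit mass at each edge and $\ell=2N$. In 2)--4), $A$ is a fixed regular aperture and $k\to\infty$. Our results are:

1) For every aperture, however rough, and every wavelength,
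\begin{equation}
\int\big|\sqrt{\re Z}\,\hat u-\hat\chi\big|^2d\xi\le C\,|S_{1/k}|, \label{univ}
\end{equation}
with an absolute constant $C$. For $N$ slits $|S_{1/k}|\le4N/k$, whatever their widths and spacings.

2) For $s<1$ define
\[
B=\frac12\Big(\frac1Z-1\Big)\Big(|\hat\chi|^2+\frac{|\hat\sigma|^2}{|\xi|^2}\Big),\qquad
J=\frac{\im(\overline{\hat\chi}\,\hat\sigma)}{kZ}.
\]
Note that $B$ is nonnegative and even in $\xi$, while $J$ is odd. Then
\begin{equation}
\int_{s<1}\Big|\,I-\big(|\hat\chi|^2+B+J\big)\Big|\,d\xi=O(k^{-1-\eta}), \label{main}
\end{equation}
for every $\eta<1/4$ in the case of slits and every $\eta<1/100$ in the case of holes.

3) Marcella's error is $O(k^{-1}\log k)$, and more precisely
\begin{equation}
D=\frac{\ell}{\pi k|A|}+\frac1{2|A|}\int_{s<1}\max(|J|-B,0)\,d\xi+o(1/k). \label{D}
\end{equation}
If $A$ has a center of symmetry, or consists of equal slits, then $J=0$ and the first term is the whole leading error. For two slits of widths $a_1\ne a_2$, on the other hand, $D$ is of exact order $k^{-1}\log k$. The same is true of a smooth convex hole with positive curvature and no center of symmetry. The coefficients are given in Eqs.~(\ref{slits}) and (\ref{convex}), and no obliquity factor reduces them.

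4) The probability of deflection through more than a fixed angle $\theta\in(0,\pi/2)$, and the mean square transverse momentum, satisfy
\begin{equation}
\text{Prob}\sim\frac{\ell\cot\theta}{\pi k|A|},\qquad
\langle p_\perp^2\rangle\sim\frac{\hbar p\,\ell}{2|A|}. \label{wide}
\end{equation}

To prove these statements we show that a function which nearly solves Eq.~(\ref{exact}) is close to $u$. A crude trial function then gives 1), and a better one gives 2). Statements 3) and 4) follow from 2).\\

We begin with stability. Write $(f,w)=\int fw\,dy$, without complex conjugation, and
\[
\|w\|_\pm^2=\int|Z|^{\pm1}|\hat w|^2\,d\xi .
\]
Since $Z$ is even, $(Zf,w)=(f,Zw)$. Also $|(f,w)|\le\|f\|_-\|w\|_+$ and $\|Zw\|_-=\|w\|_+$. Suppose that $e\in V$ and $Ze=r$ in $A$. Then $(r,\bar e)=\int Z|\hat e|^2d\xi$. As in \cite{HD,CH}, the real and imaginary parts of this number are nonnegative, and their sum is $\|e\|_+^2$. Hence
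\begin{equation}
\|e\|_+\le\sqrt2\,\|r\|_- . \label{stab}
\end{equation}
The weight $1/|Z|$ is singular at grazing angles. We can get around this because $Z^2=1+k^{-2}\nabla^2$ is a local operator.

By mollifying indicator functions, choose for each $\tau>0$ smooth cutoffs $v_\tau$ and $g_\tau$ with values in $[0,1]$ as follows. Both equal $\chi$ outside $S_\tau$, $v_\tau$ has compact support in $A$, and $g_\tau=1$ on $A$. Their derivatives of order $j$ are $O(\tau^{-j})$, with absolute constants. Abbreviate $v_*=v_{1/k}$ and $g_*=g_{1/k}$. For smooth $\gamma$ put
\[
Y_\gamma=Z(g_*\gamma)-v_*\gamma=(Z-1)(g_*\gamma)+(g_*-v_*)\gamma .
\]
Since $|Z-1|\le s$ and $|Z|\le1+s^2$, Plancherel's theorem and the product rule give
\begin{equation}
\|Y_\gamma\|_+\le C\Big(\|\gamma\|_{L^2(S_{1/k})}+\sum_{j=1,2}k^{-j}\|\partial^j\gamma\|_{L^2}\Big), \label{Y}
\end{equation}
where $\partial^j$ stands for all derivatives of order $j$.

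Take $\gamma=1$. In $A$ we have $Z^2g_*=1$, and so $Z(u-v_*)=ZY_1$ there. Equations (\ref{stab}) and (\ref{Y}) give $\|u-v_*\|_+^2\le C|S_{1/k}|$. Now write
\[
\sqrt{\re Z}\,\hat u-\hat\chi=\sqrt{\re Z}\,(\hat u-\hat v_*)+(\sqrt{\re Z}-1)\hat v_*+(\hat v_*-\hat\chi).
\]
Because $|\sqrt{\re Z}-1|\le s$, each term has squared $L^2$ norm at most $C|S_{1/k}|$. This proves 1).\\

From now on $A$ is regular, $k$ is large, and constants may depend on $A$. Equation (\ref{stab}) is too weak at small angles, where most of the flux goes, and we strengthen it by a duality argument of the Aubin--Nitsche type. Fix $\nu\in[1/4,1/2)$ and write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. We claim that, for $e$ and $r$ as above,
\begin{equation}
\int_{s<1}Z\,|\hat e|^2\langle\xi\rangle^{-2\nu}d\xi\le C\big(k^{-2\nu}\|r\|_-^2+\|r\|_{H^{-\nu}}^2\big). \label{low}
\end{equation}

We use the Hardy inequality $\int\delta^{-2\nu}|\gamma|^2dy\le C\|\gamma\|_{H^\nu}^2$, which holds on either side of a compact Lipschitz boundary for $0<\nu<1/2$ \cite{Mc}. It has two consequences, uniform in $k$:
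\begin{equation}
\|\gamma\|_{L^2(S_{1/k})}\le Ck^{-\nu}\|\gamma\|_{H^\nu},\qquad
\|v_*\gamma\|_{H^\nu}\le C\|\gamma\|_{H^\nu}. \label{hardy}
\end{equation}
The first is immediate. The second follows from the double-integral form of the $H^\nu$ norm and the bound
\[
\int\frac{|v_*(y)-v_*(y')|^2}{|y-y'|^{d+2\nu}}\,dy'\le C\delta(y)^{-2\nu}.
\]
To check this bound when $\delta(y)\ge2/k$, note that the integrand vanishes for $|y-y'|<\delta(y)/2$. When $\delta(y)<2/k$, use $|v_*(y)-v_*(y')|\le\min(1,Ck|y-y'|)$.

Let $\hat\gamma$ be smooth and supported in $s<1/2$. Since $Z^2(g_*\gamma)=Z^2\gamma$ in $A$, and $v_*\gamma\in C_c^\infty(A)$,
\[
(e,Z^2\gamma)=(Ze,Z(g_*\gamma))=(Ze,Y_\gamma)+(r,v_*\gamma).
\]
For such $\gamma$ we have $k^{-j}\|\partial^j\gamma\|_{L^2}\le Ck^{-\nu}\|\gamma\|_{H^\nu}$ for $j=1,2$. Equations (\ref{stab}), (\ref{Y}) and (\ref{hardy}) therefore give
\[
|(e,Z^2\gamma)|\le C\big(k^{-\nu}\|r\|_-+\|r\|_{H^{-\nu}}\big)\|\gamma\|_{H^\nu}.
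\]
Taking the supremum over $\gamma$ bounds the part $s<1/2$ of the integral in Eq.~(\ref{low}). The rest is bounded by Eq.~(\ref{stab}), since there $\langle\xi\rangle\ge k/2$.\\

We also need two standard facts about $\hat\chi$ and $\hat\sigma$, whose short proofs we include. The first (compare \cite{BHI}) is
\begin{equation}
\int_{|\xi|=R}\big(|\hat\sigma|^2+R^2|\hat\chi|^2\big)\le C\qquad\text{for all }R>0, \label{sphere}
\end{equation}
where the integral is with respect to arc length, or is a sum over two points if $d=1$. With $\mathbf n$ the outward normal, $\nabla\chi=-\mathbf n\sigma$, and so $|\xi||\hat\chi|=|\widehat{\mathbf n\sigma}|$. The bound is thus trivial if $d=1$ or $R\le1$.

Otherwise, cut the rim into arcs whose tangents stay within $\pi/16$ of a fixed axis. Let $\mu$ be $\sigma$ or a component of $\mathbf n\sigma$ on one such arc, and write $\xi=R\omega$. If $\omega$ is more than $\pi/8$ from the perpendicular to the axis, one integration by parts gives $\hat\mu=O(1/R)$. Cover the remaining directions by a smooth cutoff $\beta(\omega)\ge0$ supported within $\pi/4$ of the perpendicular. For $y,y'$ on the arc, the phase in $\int\beta\,e^{-iR\omega\cdot(y-y')}d\omega$ has no stationary point, so this integral is $O((1+R|y-y'|)^{-2})$. Integrating over $y$ and $y'$ gives $\int\beta|\hat\mu|^2d\omega=O(1/R)$, as required.

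The second fact is a form of Porod's law \cite{Po}. For every $\phi\in L^1(0,\infty)$,
\begin{equation}
\lim_{k\to\infty}\frac1k\int\phi(s)|\hat\sigma|^2d\xi
=\lim_{k\to\infty}\frac1k\int\phi(s)|\xi|^2|\hat\chi|^2d\xi
=\frac\ell\pi\int_0^\infty\phi\,ds. \label{porod}
\end{equation}
By Eq.~(\ref{sphere}) both expressions are bounded by $C\|\phi\|_{L^1}$, so we may take $\phi\in C_c^\infty(0,\infty)$. The first is then $k^{d-1}\iint K(k(y-y'))\,d\sigma\,d\sigma'$, with $K$ a radial Schwartz function. The integral of $K$ over a line through the origin, or its value at the origin if $d=1$, is $\pi^{-1}\int_0^\infty\phi$. Dominated convergence gives the limit. The second expression differs only by the factor $\mathbf n(y)\cdot\mathbf n(y')$, which tends to 1 as $y'\to y$ away from the corners.\\

We now build the better trial function. Put $c_\pm=\frac12\big(\hat\chi\pm\hat\sigma/(i|\xi|)\big)$. For a function $F$ on the real line define $\E F$ by
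\begin{align}
\widehat{\E F}&=F(s)\,c_++F(-s)\,c_-\nonumber\\
&=\frac{F(s)+F(-s)}2\,\hat\chi+\frac{F(s)-F(-s)}{2is}\,\frac{\hat\sigma}k. \label{E}
\end{align}
With $Z$ extended evenly to negative $s$, we have exactly $Z\E F=\E(ZF)$. By Eq.~(\ref{sphere}), for any weight $G\ge0$,
\begin{equation}
\int G(s)\,|\widehat{\E F}|^2d\xi\le\frac Ck\int_0^\infty G(s)\,\frac{|F(s)|^2+|F(-s)|^2}{s^2}\,ds. \label{weight}
\end{equation}

The meaning of $\E$ is seen by replacing $A$ with a half-line or half-plane $\Pi$. Radial multipliers then act only on the inward signed distance, which we write as $t/k$, and $\sigma$ is the inward derivative of $\chi$. If $F(s)=\int f(t)e^{-ist}dt$ is a Schwartz function, Eq.~(\ref{E}) becomes
\begin{equation}
\E_\Pi F=\int_{-\infty}^tf(t')\,dt'. \label{half}
\end{equation}

Sommerfeld's solution corresponds to the Wiener--Hopf factors
\[
M_1=(1-s)^{-1/2},\qquad M_2=(1+s)^{1/2},\qquad ZM_1=M_2,
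\]
where the square root of a negative number is positive imaginary. We smooth them as follows. Take $\varphi\in C_c^\infty(1,2)$ with unit integral, and let $\Phi(s)=\int\varphi(t)e^{-ist}dt$. Let $\eps=k^{-\alpha}$, where $\alpha=1/25$ for holes and $\alpha$ is any number in $(0,1)$ for slits. With $z=s/(1+i\eps)$ and principal branches, set
\[
m_1=(1-z)^{-1/2}\,\Phi(\eps s),\qquad m_2=(1+z)^{1/2}\,\Phi(-\eps s).
\]
These are Schwartz functions with $m_1(0)=m_2(0)=1$. The first is analytic in the lower half-plane and the second in the upper. By the Paley--Wiener theorem the corresponding functions $f$ are supported in $t\ge\eps$ and $t\le-\eps$, respectively. Equation (\ref{half}) then gives
\begin{equation}
\E_\Pi m_1=0\ \text{ for }t\le\eps,\qquad \E_\Pi m_2=1\ \text{ for }t\ge-\eps. \label{supp}
\end{equation}

The smoothing costs little. For real $s$ we have $|z-s|\le\eps|s|$ and $|1\pm z|\ge|1\pm s|/\sqrt2$. The square roots of $1\pm z$ and $1\pm s$ lie in a common quadrant, so they differ by at most $\eps|s|\,|1\pm s|^{-1/2}$. Together with $|\Phi(\pm\eps s)-1|\le C\min(1,\eps|s|)$, this gives
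\begin{equation}
|m_2-M_2|+|Z|\,|m_1-M_1|\le C(1+|s|)^{1/2}\,W(|s|), \label{mM}
\end{equation}
where $W(s)=\min\{1,\ \eps s+\eps s/|1-s|\}$. Moreover
\begin{equation}
\int_0^\infty\frac{(1+s)W^2}{s^{2+2\nu}}\Big(1+\frac1{|Z|}\Big)ds\le C\eps^{1/2}, \label{Q}
\end{equation}
since the ranges $s<1/2$, $1/2<s<2$ and $s>2$ contribute $O(\eps^2)$, $O(\eps^{1/2})$ and $O(\eps^{2\nu})$.

For the actual aperture, Eq.~(\ref{supp}) holds only approximately, and we enforce it by hand. With $\tau=\eps/(2k)$ define
\begin{gather*}
\rho_1=(1-v_\tau)\,\E m_1,\qquad \rho_2=g_\tau\,(1-\E m_2),\\
v=\E m_1-\rho_1,\qquad h=\E m_2+\rho_2 .
\end{gather*}
Then $v\in V$, and $h=1$ in $A$. We claim that
\begin{equation}
|\hat\rho_i(\xi)|\le\frac{C\,\eps^{1/2}\,k^{-(d+1)/2}}{1+s^2},\qquad i=1,2. \label{rho}
\end{equation}

To prove this, measure lengths temporarily in units of $1/k$. Equation (\ref{E}) expresses $\E m_i$ as $K_1*\chi+K_2*\sigma$ with radial kernels $K_1,K_2$. Their multipliers are even in $s$, and are analytic and uniformly bounded for complex $|s|<1/2$, so they are smooth at $\xi=0$. Since $|1\pm z|\ge\eps/\sqrt2$ for real $s$, the derivatives of order $j$ of the multipliers are $O(\eps^{-1-j}(1+\eps s)^{-q})$ for every $q$. Integration by parts gives, for either kernel and every $q$,
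\[
|\partial^jK(y)|\le C_{j,q}\,\eps^{-3-j}(1+\eps|y|)^{-q}.
\]
Let $L=\eps^{-1-\kappa}$. Here $\kappa=1/2$ for holes, while for slits $\kappa>0$ is chosen so small that $L/k\to0$. The parts of the kernels beyond radius $L$ contribute less than any power of $k$, pointwise and in $L^1$, and we call such terms negligible. For $j\le2$ there are three regions to consider.

a) At distance greater than $L$ from the rim, $\E m_i-\chi$ and its derivatives are negligible, because $m_i(0)=1$. The same is therefore true of $\rho_i$.

b) Within distance $C_0L$ of a corner, $\partial^j\E m_i=O(\eps^{-3-j}L^2)$. This region has area $O(L^2)$.

c) At any remaining point $y$, let $\Pi$ be the tangent half-plane at the nearest point of the rim. If $C_0$ is large enough, the rim within distance $L$ of $y$ is a graph over the tangent line, of height $O(L^2/k)$ and slope $O(L/k)$. There $A$ and $\Pi$ differ by an area $O(L^3/k)$. Comparing the convolutions, at the cost of one more derivative of $K_2$, we find
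\[
\partial^j(\E m_i-\E_\Pi m_i)(y)=O(\eps^{-4-j}L^3/k).
\]
By Eq.~(\ref{supp}), $\E_\Pi m_1$ vanishes near $y$ if $y$ is in the support of $1-v_\tau$. Likewise $1-\E_\Pi m_2$ vanishes near $y$ if $y$ is in the support of $g_\tau$. This region has area $O(kL)$.

Each derivative of a cutoff costs a factor $1/\eps$. For holes, the three regions together give
\[
\|\rho_i\|_{L^1}+\|\nabla^2\rho_i\|_{L^1}\le C\eps^{-6}L^4=C\eps^{-12}.
\]
In the original units this says $(1+s^2)|\hat\rho_i|\le Ck^{-2}\eps^{-12}=Ck^{-3/2}\eps^{1/2}$. For slits there are no corners, and in c) the aperture coincides locally with $\Pi$, so $\rho_i$ is negligible altogether. Equation (\ref{rho}) follows in both cases.\\

We can now prove 2). The error $e=u-v$ lies in $V$ and satisfies $Ze=r$ in $A$, with
\[
r=h-Zv=\E(m_2-Zm_1)+\rho_2+Z\rho_1 .
\]
Estimate the first term by Eqs.~(\ref{weight}), (\ref{mM}) and (\ref{Q}), and the other two by Eq.~(\ref{rho}). The result is
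\[
\|r\|_-^2\le C\eps^{1/2}k^{-1},\qquad \|r\|_{H^{-\nu}}^2\le C\eps^{1/2}k^{-1-2\nu}.
\]
For $s<1$ let $U=M_1(s)c_++M_1(-s)c_-$. Then
\[
\hat u-U=\hat e-\hat\rho_1+\widehat{\E(m_1-M_1)}.
\]
Apply Eq.~(\ref{low}) to the first term, Eq.~(\ref{rho}) to the second, and Eqs.~(\ref{weight}), (\ref{mM}) and (\ref{Q}) to the third. We obtain
\begin{equation}
\int_{s<1}Z\,|\hat u-U|^2\langle\xi\rangle^{-2\nu}d\xi\le C\eps^{1/2}k^{-1-2\nu}. \label{amp}
\end{equation}

On the other hand, $\int_{s<1}Z|U|^2\langle\xi\rangle^{2\nu}d\xi\le C$. Indeed, $U$ is bounded for $|\xi|\le1$, and by Eq.~(\ref{sphere}) the remaining part is at most $C\int_1^kR^{2\nu-2}Z^{-1}dR$, which is bounded because $2\nu<1$. The Cauchy--Schwarz inequality now gives
\begin{align*}
\int_{s<1}\big|I-Z|U|^2\big|\,d\xi&\le\int_{s<1}Z\big(|\hat u-U|^2+2|\hat u-U|\,|U|\big)\,d\xi\\
&\le C\eps^{1/2}k^{-1}+C\eps^{1/4}k^{-1/2-\nu}.
\end{align*}
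Taking $\nu$ close to $1/2$ makes this $O(k^{-1-\eta})$ for any given $\eta<\alpha/4$. Finally, since $\hat\chi=c_++c_-$,
\[
Z|U|^2-|\hat\chi|^2=\Big(\frac1Z-1\Big)\big(|c_+|^2+|c_-|^2\big)+\frac sZ\big(|c_+|^2-|c_-|^2\big)=B+J .
\]
This proves Eq.~(\ref{main}).\\

We turn to 3). Because $\int_0^1(Z^{-1}-1)s^{-2}ds=\int_1^\infty s^{-2}ds=1$, Eq.~(\ref{porod}) gives
\begin{equation}
\int_{s<1}B\,d\xi=\frac\ell{\pi k}+o(1/k),\qquad \int_{s>1}|\hat\chi|^2d\xi=\frac\ell{\pi k}+o(1/k). \label{mass}
\end{equation}
Thus the weight that Marcella assigns to the impossible momenta $|p_\perp|>p$ is, to leading order, exactly the weight of $B$. The second formula also shows that the order of Eq.~(\ref{univ}) cannot be improved.

Since $J$ is odd, it follows that $\int I\,d\xi=|A|+o(1/k)$. Pairing $\xi$ with $-\xi$, and using $|B+J|+|B-J|=2\max(B,|J|)$, we get
\[
2|A|\,D=\int_{s<1}\max(B,|J|)\,d\xi+\int_{s>1}|\hat\chi|^2d\xi+o(1/k).
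\]
With Eq.~(\ref{mass}), this is Eq.~(\ref{D}).

By Eq.~(\ref{sphere}), dropping the factor $1/Z$ from $J$ changes $\int|J|$ by $O(1/k)$. Hence
\begin{equation}
D=\frac1{2k|A|}\int_{|\xi|<k}\big|\im(\overline{\hat\chi}\,\hat\sigma)\big|\,d\xi+O(1/k), \label{log}
\end{equation}
and this is $O(k^{-1}\log k)$, again by Eq.~(\ref{sphere}). If $A$ has a center of symmetry, then $\hat\chi$ and $\hat\sigma$ are real when the origin is placed there, and $J=0$.

For slits $(l_j,r_j)$, direct evaluation gives
\[
\im(\overline{\hat\chi}\,\hat\sigma)=\frac{T(\xi)}{2\pi\xi},\qquad
T(\xi)=\Big|\sum_je^{-i\xi l_j}\Big|^2-\Big|\sum_je^{-i\xi r_j}\Big|^2 .
\]
If all slits have width $a$, then $T=0$ and
\[
D\sim\frac2{\pi ka}=\frac\lambda{\pi^2a},
\]
regardless of their number and positions. In general $|T|$ is almost periodic, and its mean value $\mathcal M$ is positive unless $T$ vanishes identically. Integration by parts in Eq.~(\ref{log}) gives
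\begin{equation}
D=\big(\mathcal M+o(1)\big)\frac{\log k}{2\pi k|A|}. \label{slits}
\end{equation}
For two slits whose centers are a distance $b$ apart, $|T|=4|\sin(\xi b)\sin(\xi(a_1-a_2)/2)|$, so $\mathcal M>0$ whenever $a_1\ne a_2$. If $b/(a_1-a_2)$ is irrational, then $\mathcal M=16/\pi^2$.

For a smooth convex hole with positive curvature, let $\mathcal R(\omega)$ be the radius of curvature at the point with outward normal $\omega$. Stationary phase gives, uniformly in $\omega$,
\begin{align*}
\hat\sigma(R\omega)&=(2\pi R)^{-1/2}(X_++X_-)+O(R^{-3/2}),\\
\hat\chi(R\omega)&=iR^{-1}(2\pi R)^{-1/2}(X_+-X_-)+O(R^{-5/2}),
\end{align*}
where $|X_\pm|^2=\mathcal R(\pm\omega)$. The cross terms cancel in $\im(\overline{\hat\chi}\hat\sigma)$, leaving $[\mathcal R(-\omega)-\mathcal R(\omega)]/(2\pi R^2)+O(R^{-3})$. Therefore
\begin{equation}
D=\frac{\log k}{4\pi k|A|}\int_{|\omega|=1}|\mathcal R(\omega)-\mathcal R(-\omega)|\,d\omega+O(1/k). \label{convex}
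\end{equation}
Since $\mathcal R$ determines the curve up to translation, the integral vanishes exactly when the hole has a center of symmetry.

The logarithm comes from a failure of Friedel's law, the symmetry of a pattern under $\xi\to-\xi$. Every distribution $P_1$ obtained from an obliquity factor has this symmetry. Hence
\[
\frac12\int|P-P_1|\,d\xi\ge\frac14\int|P(\xi)-P(-\xi)|\,d\xi=\frac1{2|A|}\int_{s<1}|J|\,d\xi+o(1/k),
\]
and the right side equals $D+O(1/k)$. This completes the proof of 3).

For 4), the odd term $J$ drops out of both quantities. By Eqs.~(\ref{main}) and (\ref{porod}), the remaining terms give
\begin{gather*}
\int_{s>\sin\theta}I\,d\xi\sim\frac\ell{\pi k}\int_{\sin\theta}^1\frac{ds}{s^2Z}=\frac{\ell\cot\theta}{\pi k},\\
\int|\xi|^2I\,d\xi\sim\frac{k\ell}\pi\int_0^1\frac{ds}Z=\frac{k\ell}2 .
\end{gather*}
The remainder in Eq.~(\ref{main}) contributes only $O(k^{1-\eta})$ to the second integral, since $|\xi|<k$ on the support of $I$. Dividing by $\int I\,d\xi$ proves Eq.~(\ref{wide}).\\

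It is instructive to return to the single slit, for which the approximation in Eq.~(\ref{main}) reads
\[
\frac{I}{a}\approx\frac{\sec\theta-\cos(\xi a)}{\pi a\xi^2},\qquad\text{whereas}\qquad P_0=\frac{1-\cos(\xi a)}{\pi a\xi^2}.
\]
Marcella has the oscillating term right at all angles, and what he misses is a smooth background. The true momentum spread is $\Delta p_y\sim\sqrt{\hbar p/a}$. It is finite, but for a thin screen it is much larger than the square-well value $\pi\hbar/a$ proposed in \cite{Ye}. By Eq.~(\ref{porod}), an obliquity factor $f$ yields a mean square momentum proportional to $\int_0^{\pi/2}f^2d\theta$. The Dirichlet approximation $f=\cos\theta$, which Rothman and Boughn associate with Marcella's assumptions, therefore gives only half of the true value, even though the screen obeys a Dirichlet condition.

In sum, Marcella's rule is a short-wavelength limit of the Schr\"odinger equation for a thin impenetrable screen, and its leading error can be computed from the Fourier transforms of the aperture and of its rim. That error is set by the ratio of perimeter to area for symmetric apertures, and can be logarithmically larger for asymmetric ones. We have treated only scalar waves at normal incidence, we do not expect our exponents $\eta$ to be optimal, and nothing here bears on the measurement problem. Within these limits, the approximation that Rothman and Boughn identified now comes with a sharp error estimate.

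\end{document}
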